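\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\CC}{\mathsf{CC}}
\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short Proofs for the Multiparty Communication Complexity\\ of Testing Triangle-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a graph with $n$ vertices and average degree $d$ are spread among $k$ players, who want to tell a triangle-free graph from one that is far from triangle-free. Fischer, Gershtein and Oshman (PODC 2017) gave an interactive protocol and a simultaneous protocol for this problem, and proved a lower bound for finding an edge of a triangle. We give short, self-contained proofs of all three theorems, each with a better bound.

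For $d=O(\sqrt n)$ and every $k\ge 3$, a simultaneous protocol needs $\Omega(k(nd)^{1/3})$ bits to find a triangle edge. This contains both of their bounds, $\Omega((nd)^{1/3})$ for three players and $\Omega(k(nd)^{1/6})$ for $k$ players. The core of the proof is one use of Jensen's inequality and two of Cauchy--Schwarz. Our protocols use $O(k(nd)^{1/4}\log n)$ bits with interaction and $O(k(\sqrt n+(nd)^{1/3})\log n)$ bits without it. Neither needs to know $d$.
\end{abstract}

\section{Introduction}

Deciding exactly whether a graph held by several players contains a triangle essentially forces the players to send their whole inputs~\cite{WZ13}. Fischer, Gershtein and Oshman~\cite{FGO17} showed that the property-testing version is much cheaper. In that version, the graph is promised to be either triangle-free or far from it. They also showed that, under the promise of being far, even naming one edge of a triangle takes polynomial communication when the players speak simultaneously.

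Their proofs have many parts. The interactive protocol sorts the vertices into degree buckets, approximates degrees, and searches each bucket for a vertex lying in many triangles. The simultaneous protocol runs two different algorithms on a range of guesses for the density, with a budget for each guess. The main lower bound, Theorem~4.1 of~\cite{FGO17}, rests on two separate arguments, one for one-way and one for simultaneous protocols. In this paper we prove the three theorems without any of these parts.

\subsection{Related Work}

The closest work is~\cite{FGO17}; we refer to the numbering of its arXiv version. We keep several of its ideas. For the protocols, these are sampling through a public random order, using the birthday paradox inside a neighborhood and letting the players close the triangle, and sampling vertices at two rates. For the lower bound, they are the random tripartite graph, its embedding in a sparser graph, and the excess of an edge's posterior probability over twice its prior. The fact that the total excess is bounded by the communication is also theirs. We reprove everything that we use.

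\paragraph{Property testing.}
Discarding the edges between high-degree vertices, and analyzing vertex sampling by a second moment, go back to Alon, Kaufman, Krivelevich and Ron~\cite{AKKR08}. Starting the search for a triangle from a random edge is common in the query model; see, e.g., Levi~\cite{Levi21}. Estimating the size of a union from its smallest random label is a standard technique~\cite{Cohen97}.

\paragraph{Communication complexity.}
Kallaugher and Price~\cite{KP17} showed that an oblivious rule that keeps an $\eta$-fraction of the edges of a random instance keeps about an $\eta^{3/2}$-fraction of its triangles at best. Kallaugher, Kapralov and Price~\cite{KKP18} extended this to fractional weights. Combining it with Fourier analysis of a simultaneous game, they obtained sketching lower bounds for bounded-degree graphs. The last step of our Lemma~\ref{lem:three} is an elementary inequality of the same kind, the discrete Loomis--Whitney inequality (see~\cite{Friedgut04}). What we add is the observation that it applies directly to the averaged excesses of~\cite{FGO17}.

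Gao, Liu, Yang and Zhang~\cite{GLYZ26} recently proved one-way quantum lower bounds for outputting a whole triangle. They too subtract a baseline and then bound both the individual and the total weights, using matrix concentration. Our passage from $3$ to $k$ players is a variant of the symmetrization method of Phillips, Verbin and Zhang~\cite{PVZ12}.

\subsection{Our Contributions}

\paragraph{Upper bounds.}
With interaction, we test triangle-freeness using $O(k(nd)^{1/4}\log n)$ bits (Theorem~\ref{thm:unrestricted}), which removes the additive $k^2$ of~\cite{FGO17}. We examine an endpoint of a random edge. Its degree cancels in the success probability, so no degree has to be estimated.

Without interaction, we use $O(k(\sqrt n+(nd)^{1/3})\log n)$ bits (Theorem~\ref{thm:sim}). Each player acts as if its own edges were the whole graph. Our sampling rates do not increase with the number of edges, so the player sends a superset of what it would send if it knew $d$.

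\paragraph{Lower bounds.}
We prove that finding a triangle edge takes $\Omega(k(nd)^{1/3})$ bits of simultaneous communication for all $k\geq 3$ and $d=O(\sqrt n)$ (Theorem~\ref{thm:lower}). We bound the referee's chance of success by a single expression that does not depend on its output and is multilinear in the three players' excesses. We can then average over each player separately. This replaces the analysis in~\cite{FGO17} of covered and reported edges, their ranking, and the degree decomposition of the top-ranked pairs. The bound for $k$ players follows directly from the bound for three, so no one-way lower bound is needed.

We do not revisit the one-way and streaming bounds of~\cite{FGO17}, or its reduction from Boolean Hidden Matching for constant degree.

\section{Preliminaries}

\paragraph{Communication.}
We use the model of~\cite{FGO17}. Player $j\in[k]$ holds a set $E_j$ of edges on the vertex set $[n]$. The sets may overlap. The input graph $G$ has edge set $E=\bigcup_j E_j$, and we write $m=|E|=nd/2$. Each player talks privately with a coordinator, who has no input and produces the output. All parties share randomness, which we allow to include real labels; these are never transmitted. In a \emph{simultaneous} protocol, each player sends one message, determined by its input and the randomness, and the coordinator is called the \emph{referee}.

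As in~\cite{FGO17}, the \emph{cost} of a protocol is the expected total number of bits sent, maximized over inputs. We write $\CC^{sim}_{k,\delta}(P)$ for the least cost of a simultaneous $k$-player protocol that solves $P$ with error at most $\delta$ on every legal input.

\paragraph{Graph definitions and notation.}
For $\eps\in(0,1)$, the graph $G$ is \emph{$\eps$-far} from triangle-free if destroying all its triangles takes at least $\eps m$ edge deletions. A \emph{triangle edge} is an edge that lies in a triangle of $G$. The task $T^\eps_{n,d}$ is to output a triangle edge, given that $G$ has $n$ vertices and average degree $d$ and is $\eps$-far from triangle-free. The parameters $\eps$ and $\delta$ are constants, and $\log$ is to base $2$.

\paragraph{Probability.}
Let $X$ count how many of the events $A_1,\dots,A_t$ occur. If $\E[X\mid A_i]\le B$ for all $i$, then $\E[X^2]=\sum_i\Pr[A_i]\E[X\mid A_i]\le B\E[X]$. Hence, by Cauchy--Schwarz,
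\begin{equation}\label{eq:second}
\Pr[X>0]\ \ge\ \E[X]/B .
\end{equation}
We also use a standard case of the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13}: if a function $f$ of $s$ independent $\mathrm{Bernoulli}(p)$ bits changes by at most $1$ when one bit is flipped, then $\Var f\le sp$.

\section{Upper Bounds}

Both protocols reject only when they find a triangle, so they never err on a triangle-free graph. We assume $m\geq1$, since the players can signal empty inputs with one bit each. Section~\ref{sec:lower} does not depend on this section.

\subsection{Building Blocks}\label{sec:blocks}

We need one primitive. Given a public set $F$ of vertex pairs and an integer $s$, order $F$ at random using the shared randomness. Each player sends its first $s$ edges in $F$, or all of them if it has fewer. The coordinator then knows the first $\min\{s,|F\cap E|\}$ elements of $F\cap E$. These form a uniformly random subset of that size, however the inputs overlap. Drawing this sample and announcing it to the players costs $O(ks\log n)$ bits.

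\subsection{Input Analysis}

Let $D=2\sqrt{m/\eps}$, and call a vertex \emph{light} if its degree is at most $D$.

\begin{lemma}\label{lem:light}
If $G$ is $\eps$-far from triangle-free, then it has a family $\mathcal T$ of at least $\eps m/6$ edge-disjoint triangles, each with at least two light vertices.
\end{lemma}
\begin{proof}
At most $2m/D=\sqrt{\eps m}$ vertices are not light, and they span at most $\eps m/2$ edges. Delete these edges, and let $\mathcal T$ be a maximal family of edge-disjoint triangles in what remains. Deleting the edges of $\mathcal T$ as well leaves no triangle, so $\eps m/2+3|\mathcal T|\ge\eps m$.
\end{proof}

Two triangles of $\mathcal T$ share at most one vertex. So the triangles of $\mathcal T$ through a vertex $v$ form a matching in the neighborhood of $v$, and there are at most $\deg(v)/2$ of them.

\subsection{Unrestricted Communication}

The protocol repeats the following trial, which costs $O(ks\log n)$ bits by Section~\ref{sec:blocks}.

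\begin{algorithm}[H]
\caption{$\mathrm{Trial}(s)$, for $s\geq 2$}
\begin{algorithmic}[1]
\State Draw a uniformly random edge, and announce a uniformly random endpoint $v$ of it.
\State Draw and announce a uniformly random set $S$ of $\min\{s,\deg(v)\}$ neighbors of $v$.
\State Each player holding an edge inside $S$ reports one such edge. It forms a triangle with $v$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trial}
Let $t(v)$ be the size of a largest matching in the neighborhood of $v$. Then $\mathrm{Trial}(s)$ finds a triangle with probability at least
\[
\frac1{3m}\sum_{v:\ \deg(v)\le s(s-1)}t(v).
\]
\end{lemma}
\begin{proof}
Fix $v$ of degree $a$, with $1\le a\le s(s-1)$, and a matching of size $t=t(v)\le a/2$ in its neighborhood. The vertex $v$ is chosen with probability $a/(2m)$, so it suffices to show that the trial then succeeds with probability at least $2t/(3a)$.

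This is clear if $a\le s$, since $S$ is the whole neighborhood. Otherwise, each matching edge lies in $S$ with probability $\rho=\frac{s(s-1)}{a(a-1)}\ge\frac1a$. Given that one does, any other does with probability $\frac{(s-2)(s-3)}{(a-2)(a-3)}\le\rho$. By~\eqref{eq:second}, some matching edge lies in $S$ with probability at least
\[
\frac{t\rho}{1+t\rho}\ \ge\ \frac{t/a}{1+t/a}\ \ge\ \frac{2t}{3a}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:unrestricted}
There is a protocol of cost $O(k(nd)^{1/4}\log n)$ that is not given $d$ and finds a triangle with probability at least $1-\delta$ whenever $G$ is $\eps$-far from triangle-free.
\end{theorem}
\begin{proof}
Let $\lambda=\ln(2/\delta)$. Suppose first that the players know a number $\hat m\ge m$. Take $s=\lceil(4\hat m/\eps)^{1/4}\rceil+1$, so that $s(s-1)\ge D$. By Lemma~\ref{lem:light}, the sum of $t(v)$ over the light vertices is at least $2|\mathcal T|\ge\eps m/3$. A trial therefore succeeds with probability at least $\eps/9$, and $\lceil9\lambda/\eps\rceil$ independent trials all fail with probability at most $\delta/2$. Together they cost $O(k(\hat m^{1/4}+1)\log n)$ bits.

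To obtain $\hat m$, give each vertex pair an independent public label, uniform in $[0,1]$. The players find the edge with the smallest label $y$ using $O(k\log n)$ bits, and set $\hat m=\lambda/y$. Then $\Pr[\hat m<m]=\Pr[y>\lambda/m]\le e^{-\lambda}=\delta/2$. A union bound gives $\Pr[my\le x]\le x$, and hence
\[
\E[\hat m^{1/4}]\ \le\ (\lambda m)^{1/4}\int_0^1x^{-1/4}\,dx\ =\ O(m^{1/4}).\qedhere
\]
\end{proof}

\paragraph{Variants.}
The two refinements in~\cite[Section~3.3]{FGO17} also follow. First, suppose that the vertices of degree at most $D^*$ have $\sum t(v)=\Omega(m/\log n)$, as happens when they include a ``full bucket'' of~\cite{FGO17}. Run $O(\log n)$ trials for each of $s=2,4,8,\dots$, stopping at the first triangle or after $s$ passes the value above. By Lemma~\ref{lem:trial}, with probability $1-\delta$ only $\tilde O(k\sqrt{D^*})$ bits are sent.

Second, on a blackboard the players can sample in turn, each posting only new edges that rank among the first $s$ so far. List the edges of $F\cap E$ by the first player who holds them. The $i$-th is posted with probability at most $s/i$, so the total cost drops to $\tilde O(k+(nd)^{1/4})$.

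\subsection{Simultaneous Communication}

For $z\ge1$, define
\[
L(z)=\max\bigl\{z^{1/3},\sqrt{\min\{z,n\}}\bigr\},\qquad
q(z)=\frac1{L(z)},\qquad
r(z)=\frac{L(z)^2}{z}=\max\bigl\{z^{-1/3},\min\{1,n/z\}\bigr\}.
\]
Both $q$ and $r$ are non-increasing. Since $z^{1/3}\le L(z)\le\sqrt z$, we have $q(z)\le r(z)\le1$.

\begin{algorithm}[H]
\caption{Simultaneous trial}\label{alg:sim}
\begin{algorithmic}[1]
\State Give each vertex an independent public label, uniform in $[0,1]$.
\State Each player $j$ with $m_j=|E_j|\ge1$ sends those of its edges that have one endpoint with label at most $q(m_j)$ and the other with label at most $r(m_j)$.
\State The referee looks for a triangle among the edges received.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sim}
There is a simultaneous protocol of cost $O(k(\sqrt n+(nd)^{1/3})\log n)$ that is not given $d$ and finds a triangle with probability at least $1-\delta$ whenever $G$ is $\eps$-far from triangle-free.
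\end{theorem}
\begin{proof}
In Algorithm~\ref{alg:sim}, player $j$ sends at most $2m_jq(m_j)r(m_j)=2L(m_j)\le2L(m)$ edges in expectation. We show that the referee finds a triangle with probability at least $\eps^{3/2}/36$. A constant number of independent copies, run in parallel, then proves the theorem.

Write $q=q(m)$ and $r=r(m)$, and take $\mathcal T$ from Lemma~\ref{lem:light}. In each $\tau\in\mathcal T$, choose an \emph{apex} so that the other two vertices are light. Let $A_\tau$ be the event that the apex has label at most $r$ and the other two vertices have labels at most $q$. Since $m_j\le m$, every player's thresholds are at least $q$ and $r$. So if $A_\tau$ occurs, the referee receives all three edges of $\tau$.

Let $X$ count the events $A_\tau$ that occur. Each has probability $rq^2=1/m$, so $\eps/6\le\E[X]\le1/3$. Now condition on $A_\tau$. The other triangles $\sigma\in\mathcal T$ are of three kinds.
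\begin{itemize}
\item Those disjoint from $\tau$ contribute at most $1/3$ in total to the expectation of $X$.
\item At most $\frac32\min\{m,n\}$ meet $\tau$ in the apex of $\sigma$. Each has conditional probability at most $q^2\le1/\min\{m,n\}$.
\item The rest meet $\tau$ in a light vertex, so there are at most $\frac32D=3\sqrt{m/\eps}$ of them. Each has conditional probability at most $qr=L(m)/m\le1/\sqrt m$.
\end{itemize}
Thus $\E[X\mid A_\tau]\le1+\frac13+\frac32+3/\sqrt\eps\le6/\sqrt\eps$, and~\eqref{eq:second} gives $\Pr[X>0]\ge\eps^{3/2}/36$.
\end{proof}

If $d$ is known, every player can use the thresholds $q(m)$ and $r(m)$. For disjoint inputs, a trial then sends at most $2L(m)$ edges in total in expectation, which saves the factor $k$.

\section{Lower Bounds}\label{sec:lower}

The following theorem implies both parts of~\cite[Theorem~4.1]{FGO17}. As there, $\eps$ is a sufficiently small constant.

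\begin{theorem}\label{thm:lower}
For all constants $\delta\in(0,1)$ and $K>0$ there is $\eps>0$ such that, for all $k\ge3$ and $d\le K\sqrt n$,
\[
\CC^{sim}_{k,\delta}(T^\eps_{n,d})=\Omega\bigl(k\,(nd)^{1/3}\bigr).
\]
\end{theorem}

Here $m=nd/2$ is any sufficiently large integer, and the protocol may know it exactly. We first bound what one message reveals, and use this to handle three players on a random graph. We then pass to $k$ players and to general $d$. Random variables are written in bold.

\subsection{Information in a Single Message}

Let $\rv X=(\rv X_e)_e$ be a finite family of independent $\mathrm{Bernoulli}(p)$ bits, and let the message $\rv M$ be a function of $\rv X$. Define the \emph{excess} of $e$ and its mean by
\[
\rv\Delta_e=\max\bigl\{0,\ \Pr[\rv X_e=1\mid\rv M]-2p\bigr\},
\qquad
x_e=\E[\rv\Delta_e].
\]

\begin{lemma}\label{lem:excess}
If $\rv M$ takes at most $2^h$ values, then $\sum_ex_e\le h$ and $\sum_ex_e^2\le ph$.
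\end{lemma}
\begin{proof}
Fix a message $t$ of probability $\pi_t>0$. Let $S$ be the set of coordinates with positive excess when $\rv M=t$, and let $\rv Z=\sum_{e\in S}\rv X_e$. By Jensen's inequality,
\[
2^{\E[\rv Z\mid\rv M=t]}
\ \le\ \E[2^{\rv Z}\mid\rv M=t]
\ \le\ \frac{\E[2^{\rv Z}]}{\pi_t}
\ =\ \frac{(1+p)^{|S|}}{\pi_t}
\ \le\ \frac{2^{2p|S|}}{\pi_t}.
\]
So when $\rv M=t$, we have $\sum_e\rv\Delta_e=\E[\rv Z\mid\rv M=t]-2p|S|\le\log(1/\pi_t)$. Averaging over $t$ gives $\sum_ex_e\le\sum_t\pi_t\log(1/\pi_t)\le h$. The second bound follows because $0\le x_e\le\E\bigl[\Pr[\rv X_e=1\mid\rv M]\bigr]=p$.
\end{proof}

\subsection{The Random Tripartite Graph}

\subsubsection{The input distribution}

Fix a constant $\gamma\in(0,1/5]$. Let $U,V,W$ be disjoint sets of $N$ vertices each, and let $p=\gamma/\sqrt N$. Under the distribution $\mu$, each pair of vertices from different sets is an edge independently with probability $p$. Each of the three players holds the edges of one \emph{side}: $U\times V$, $U\times W$ or $V\times W$.

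\begin{lemma}\label{lem:far}
With probability $1-o(1)$ as $N\to\infty$, each side has at most $N^{3/2}/4$ edges, and the graph has at least $\gamma^3N^{3/2}/4$ edge-disjoint triangles.
\end{lemma}
\begin{proof}
Let $\rv\nu$ be the maximum number of edge-disjoint triangles. A triple in $U\times V\times W$ is a triangle with probability $p^3$. Given that it is, it shares an edge with another triangle with probability at most $3Np^2\le1/2$. Hence $\E[\rv\nu]\ge N^3p^3/2=\gamma^3N^{3/2}/2$. One edge changes $\rv\nu$ by at most $1$, so Efron--Stein gives $\Var\rv\nu\le3N^2p\le N^{3/2}$. The size of each side has mean and variance at most $N^{3/2}/5$. Both claims follow from Chebyshev's inequality.
\end{proof}

\subsubsection{Simultaneous communication}

\begin{lemma}\label{lem:three}
Consider a simultaneous three-player protocol in which each message takes at most $2^h$ values, where $h=\gamma\sqrt N$. Under $\mu$, it outputs a triangle edge with probability at most $2p+11\gamma^2$.
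\end{lemma}
\begin{proof}
By fixing the randomness, we may assume that the protocol is deterministic. For each pair $e$ in one of the sides, define $\rv\Delta_e$ and $x_e$ using the message of the player who holds that side.

Condition on the three messages. The output is now fixed. The sides remain independent of one another, and each pair $e$ is an edge with probability at most $2p+\rv\Delta_e$. Suppose that the output is $v_0w_0\in V\times W$. It is correct only if it is an edge and its endpoints have a common neighbor in $U$. These two events are independent, so the conditional probability of success is at most
\begin{align}
&(2p+\rv\Delta_{v_0w_0})\cdot\min\Bigl\{1,\ \sum_u(2p+\rv\Delta_{uv_0})(2p+\rv\Delta_{uw_0})\Bigr\}\nonumber\\
&\qquad\le\ 2p+\rv\Delta_{v_0w_0}\sum_u(2p+\rv\Delta_{uv_0})(2p+\rv\Delta_{uw_0})\nonumber\\
&\qquad\le\ 2p+4p^2N+2p\sum_e\rv\Delta_e+\sum_{u,v,w}\rv\Delta_{uv}\rv\Delta_{uw}\rv\Delta_{vw}.\label{eq:key}
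\end{align}
In the last step we expanded the product, used $\rv\Delta_{v_0w_0}\le1$, and added non-negative terms. The index $e$ ranges over all three sides, and $(u,v,w)$ over $U\times V\times W$.

The expression~\eqref{eq:key} does not involve the output and is symmetric in the three sides. An output outside the sides is never correct. So~\eqref{eq:key} bounds the conditional success probability whatever the referee outputs.

Now average over the messages. The three factors in each triple product depend on three independent messages, so the expectation of~\eqref{eq:key} is obtained by replacing every $\rv\Delta_e$ with $x_e$. Applying Lemma~\ref{lem:excess} to each side gives $\sum_ex_e\le3h$. By Cauchy--Schwarz, first in $(v,w)$ and then in $u$, and by Lemma~\ref{lem:excess} again,
\begin{align*}
\sum_{v,w}x_{vw}\sum_ux_{uv}x_{uw}
&\le\Bigl(\sum_{v,w}x_{vw}^2\Bigr)^{1/2}\Bigl(\sum_{v,w}\Bigl(\sum_ux_{uv}x_{uw}\Bigr)^2\Bigr)^{1/2}\\
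&\le\Bigl(\sum_{v,w}x_{vw}^2\Bigr)^{1/2}\Bigl(\sum_{u,v}x_{uv}^2\Bigr)^{1/2}\Bigl(\sum_{u,w}x_{uw}^2\Bigr)^{1/2}
\ \le\ (ph)^{3/2}.
\end{align*}
Since $p^2N=ph=\gamma^2$, the success probability is at most $2p+4\gamma^2+6\gamma^2+\gamma^3\le2p+11\gamma^2$.
\end{proof}

\subsection{From 3 Players to $k$ Players}

A player who speaks without hearing the others cannot tell whether anyone else holds a copy of its input. We use this to measure the cost on one input and invoke correctness on another.

\begin{lemma}\label{lem:lift}
For all $k\ge3$, we have $\CC^{sim}_{k,\delta}(T^\eps_{n,d})\ge\lfloor k/3\rfloor\cdot\CC^{sim}_{3,\delta}(T^\eps_{n,d})$.
\end{lemma}
\begin{proof}
Let $\Pi$ be a simultaneous $k$-player protocol with cost $\ell$ and error $\delta$. Let $\rv M_j(Y)$ be the message of player $j$ on input $Y$. Partition the players into groups $P_1,P_2,P_3$, each of size at least $\lfloor k/3\rfloor$.

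Given a legal three-player input $(Y_1,Y_2,Y_3)$, publicly choose a uniformly random representative $\rv j_i$ of each group $P_i$. Player $i$ sends $\rv M_{\rv j_i}(Y_i)$. The referee computes by itself what the other $k-3$ players would send on the empty input, and answers as in $\Pi$. This is a run of $\Pi$ on the same graph, so the error is at most $\delta$. The expected communication is
\[
\sum_{i=1}^3\frac1{|P_i|}\sum_{j\in P_i}\E|\rv M_j(Y_i)|
\ \le\ \frac1{\lfloor k/3\rfloor}\sum_{i=1}^3\sum_{j\in P_i}\E|\rv M_j(Y_i)|.
\]
The last double sum is the expected communication of $\Pi$ when every member of $P_i$ holds $Y_i$. That input is also legal, so the sum is at most $\ell$.
\end{proof}

\subsection{Other Degrees}

It remains to pad the random graph to exactly $n$ vertices and $m$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:lift}, we may take $k=3$. Let
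\[
\gamma=\tfrac15\sqrt{1-\delta},\qquad N=\bigl\lfloor\min\{n/6,\ m^{2/3}\}\bigr\rfloor.
\]
Since $m\le Kn^{3/2}/2$, there is a constant $c=c(K)>0$ such that $cm\le N^{3/2}\le m$ for all large $m$. Set $\eps=c\gamma^3/4$.

Place $U,V,W$ inside $[n]$. At least $n/2$ vertices remain, and for large $m$ we can fix a bipartite graph with $m$ edges on them. Split its edges into three lists, one per player, each of size at least $m/4$. Given its side under $\mu$, each player adds edges from its list until its input is at least as large as that list. The added edges lie in no triangle. On the event of Lemma~\ref{lem:far}, each side has at most $m/4$ edges. The padded graph then has exactly $m$ edges and at least $\eps m$ edge-disjoint triangles, so it is a legal input for $T^\eps_{n,d}$.

Let $\Pi$ solve $T^\eps_{n,d}$ with cost $\ell$ and error $\delta$, and let it behave arbitrarily wherever it is undefined. Run it on the padded inputs, cutting each message off after $b=\lfloor\gamma\sqrt N\rfloor-1$ bits. On a legal input, Markov's inequality shows that some message is cut with probability at most $\ell/b$. So under $\mu$ we find a triangle edge with probability at least $1-\delta-\ell/b-o(1)$.

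Each message now takes fewer than $2^{b+1}\le2^{\gamma\sqrt N}$ values, so Lemma~\ref{lem:three} gives
\[
1-\delta-\frac\ell b-o(1)\ \le\ 2p+11\gamma^2\ =\ \frac{11}{25}(1-\delta)+o(1).
\]
For large $m$, it follows that $\ell\ge(1-\delta)b/2=\Omega(\sqrt N)=\Omega((nd)^{1/3})$.
\end{proof}

\section{Summary}

Table~\ref{tbl:summary} compares the bounds proved here with those of~\cite{FGO17}. For $d=\Theta(\sqrt n)$, Theorems~\ref{thm:sim} and~\ref{thm:lower} determine the simultaneous complexity of finding a triangle edge up to a factor of $O(\log n)$, for every $k\ge3$.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|}
\hline
 & \cite{FGO17} & This paper\\ \hline\hline
Testing, unrestricted & $\tilde O(k(nd)^{1/4}+k^2)$ & $O(k(nd)^{1/4}\log n)$\\ \hline
Testing, simultaneous, $d$ unknown & $O(kR\log^2n\log k\log(k\log n))$ & $O(kR\log n)$\\ \hline
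Triangle edge, simultaneous, $3$ players & $\Omega((nd)^{1/3})$ & $\Omega((nd)^{1/3})$\\ \hline
Triangle edge, simultaneous, $k$ players & $\Omega(k(nd)^{1/6})$ & $\Omega(k(nd)^{1/3})$\\ \hline
\end{tabular}
\caption{Here $R=\sqrt n+(nd)^{1/3}$. The lower bounds are for $d=O(\sqrt n)$.}
\label{tbl:summary}
\end{table}

Like Theorem~4.1 of~\cite{FGO17}, our lower bound concerns the search for a triangle edge. It gives no bound for the decision problem of testing triangle-freeness. It also does not extend to interactive protocols, since averaging~\eqref{eq:key} uses the independence of the three messages.

\begin{thebibliography}{99}

\bibitem{AKKR08}
N.~Alon, T.~Kaufman, M.~Krivelevich and D.~Ron.
Testing triangle-freeness in general graphs.
\emph{SIAM J. Discrete Math.}, 22(2):786--819, 2008.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
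Oxford University Press, 2013.

\bibitem{Cohen97}
E.~Cohen.
Size-estimation framework with applications to transitive closure and reachability.
\emph{J. Comput. Syst. Sci.}, 55(3):441--453, 1997.

\bibitem{FGO17}
O.~Fischer, S.~Gershtein and R.~Oshman.
On the multiparty communication complexity of testing triangle-freeness.
In \emph{PODC}, pages 111--120, 2017. arXiv:1705.08438.

\bibitem{Friedgut04}
E.~Friedgut.
Hypergraphs, entropy, and inequalities.
\emph{Amer. Math. Monthly}, 111(9):749--760, 2004.

\bibitem{GLYZ26}
M.~Gao, C.~Liu, G.~Yang and T.~Zhang.
Quantum communication lower bounds for search problems via matrix discrepancy.
arXiv:2607.08517, 2026.

\bibitem{KKP18}
J.~Kallaugher, M.~Kapralov and E.~Price.
The sketching complexity of graph and hypergraph counting.
In \emph{FOCS}, 2018. arXiv:1808.04995.

\bibitem{KP17}
J.~Kallaugher and E.~Price.
A hybrid sampling scheme for triangle counting.
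In \emph{SODA}, 2017. arXiv:1610.02066.

\bibitem{Levi21}
R.~Levi.
Testing triangle freeness in the general model in graphs with arboricity $O(\sqrt n)$.
In \emph{ICALP}, 2021. arXiv:2105.04809.

\bibitem{PVZ12}
J.~M. Phillips, E.~Verbin and Q.~Zhang.
Lower bounds for number-in-hand multiparty communication complexity, made easy.
In \emph{SODA}, 2012. arXiv:1107.2559.

\bibitem{WZ13}
D.~P. Woodruff and Q.~Zhang.
When distributed computation is communication expensive.
In \emph{DISC}, 2013.

\end{thebibliography}

\end{document}
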